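\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Injectivity of square-summable homoclinic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every element $f$ of the integer group ring of a countable group $\Gamma$ defines an action of $\Gamma$ by automorphisms of a compact abelian group $X_f$. Suppose that $f=M-\sum_{s\in S}a_ss$, that no nonempty product of elements of $S$ is trivial, and that the geometric series for $f^{-1}$ is square-summable. Convolution with this series gives the \textit{homoclinic map} from the full $M$-shift to a translate of $X_f$.

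We prove that this map is essentially one-to-one whenever $\sum_s|a_s|\le M$ (Theorem \ref{t:injective}). This was known when the inequality is strict. The case of equality solves a problem of Lind and Schmidt about the element $2-a-b$ of the free group ring (Corollary \ref{c:free}). We also show that the bound is sharp: if the $a_s$ are positive and some homomorphism $\Gamma\to\R$ is positive on $S$, then the homoclinic map is essentially one-to-one if and only if $\sum_sa_s\le M$ (Theorem \ref{t:sharp}).
\end{abstract}

\maketitle

\section{Homoclinic Maps of Principal Actions}\label{s:intro}

Let $\Gamma$ be a countable discrete group with identity $1$, and let $\T=\R/\Z$. We write functions on $\Gamma$ as formal sums $g=\sum_ug_uu$ and multiply them by the rule $(gh)_u=\sum_tg_th_{t^{-1}u}$ when one factor has finite support. For $f\in\Z\Gamma$, the annihilator of the left ideal $\Z\Gamma f$ is the compact group
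\[
X_f=\Bigl\{x\in\T^\Gamma:\sum\nolimits_uf_ux_{vu}=0\text{ for all }v\in\Gamma\Bigr\}.
\]
The left shift $(\gamma x)_v=x_{\gamma^{-1}v}$ restricts to the \textit{principal algebraic action} $\alpha_f$ on $X_f$, which preserves Haar measure.

We consider elements of the form
\begin{equation}\label{eq:f}
f=M-\sum_{s\in S}a_ss=M(1-P),
\end{equation}
where $M\ge2$ is an integer, $S\subset\Gamma$ is finite and nonempty, and the $a_s$ are nonzero integers. We call $f$ \textit{one-sided} if no nonempty product of elements of $S$ equals $1$. Let $\Sigma$ be the monoid generated by $S$. For one-sided $f$, the relation $u\preceq v\Leftrightarrow v\in u\Sigma$ is a left-invariant partial order on $\Gamma$. We call a one-sided $f$ \textit{admissible} if the series
\begin{equation}\label{eq:w}
w=\frac1M\sum_{n\ge0}P^n
\end{equation}
converges absolutely in each coordinate and $w\in\ell^2(\Gamma)$. In that case
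\begin{equation}\label{eq:inverse}
fw=wf=1,\qquad \supp(w)\subset\Sigma,\qquad w_1=1/M.
\end{equation}

Let $Y=\{0,\dots,M-1\}^\Gamma$, with the left shift and the uniform product measure $\nu$, and let $m=(M-1)/2$ be the mean digit. For admissible $f$ and $d\in Y$ we put
\begin{equation}\label{eq:y}
y_v(d)=\sum_{u\in\Gamma}w_u(d_{vu}-m),\qquad v\in\Gamma.
\end{equation}
The summands are independent and centered, so the series converges in $L^2(\nu)$, and almost surely in any fixed order. By \eqref{eq:inverse},
\begin{equation}\label{eq:recursion}
My_v(d)-\sum_{s\in S}a_sy_{vs}(d)=d_v-m\qquad\text{a.s.}
\end{equation}
Modulo $1$, the point $y(d)$ therefore lies in the shift-invariant coset
\[
Z_f=\Bigl\{x\in\T^\Gamma:Mx_v-\sum\nolimits_sa_sx_{vs}=-m\ (\mathrm{mod}\ 1)\text{ for all }v\Bigr\}
\]
of $X_f$. We denote by $\mu_f$ the translate of Haar measure to $Z_f$.

\begin{defi}\label{d:map}
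The \textit{homoclinic map} of an admissible element $f$ is the equivariant measurable map $\phi_f\colon Y\to Z_f$ given by $\phi_f(d)=y(d)\pmod1$. It is \textit{essentially one-to-one} if it is injective on a Borel set of full $\nu$-measure.
\end{defi}

If $M$ is odd, then $Z_f=X_f$. If $w\in\ell^1(\Gamma)$, one can omit $m$ from \eqref{eq:y} and obtain the usual continuous homoclinic map into $X_f$. In general some centering is needed for convergence. A different choice of centering constants changes $\phi_f$ by a translation, and so has no effect on injectivity.

Building on the work \cite{ES} for $\Z^2$, Lind and Schmidt \cite{LS} proved that $\phi_f$ is an isomorphism for $f=M-a-b$ with $M\ge3$, provided that a homomorphism $\Gamma\to\Z$ sends the distinct elements $a,b$ to $1$. They conjectured the same conclusion whenever the $a_s$ are positive, $\sum_sa_s<M$, and a homomorphism $\Gamma\to\Z$ is positive on $S$ \cite[Conjecture 8.1]{LS}. This \textit{lopsided} case was settled by Li and Liu \cite{LL}. The extension of the homoclinic map from $\ell^1$ to $\ell^2$ is due to Hayes \cite{H1,H2}, who used it to exhibit principal actions with $\sum_s|a_s|=M$ as factors of Bernoulli shifts. For the basic example $f=2-a-b$ over the free group, Lind and Schmidt ask whether this map is essentially one-to-one \cite[\S8]{LS}. Our first theorem gives a positive answer, over every group and with arbitrary signs.

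\begin{theo}\label{t:injective}
Let $\Gamma$ be a countable group, and let $f\in\Z\Gamma$ as in \eqref{eq:f} be admissible with $\sum_s|a_s|\le M$. Then $\phi_f\colon(Y,\nu)\to(Z_f,\mu_f)$ is an isomorphism of measure-preserving $\Gamma$-actions. If moreover $M$ is odd or $\sum_sa_s\ne M$, then $\alpha_f$ is isomorphic to the Bernoulli shift $(Y,\nu)$.
\end{theo}

In the setting of \cite[Conjecture 8.1]{LS} we can decide injectivity for every admissible element.

\begin{theo}\label{t:sharp}
Let $f$ as in \eqref{eq:f} be admissible, with $a_s>0$ for every $s\in S$. Suppose that some homomorphism $\Gamma\to\R$ is positive on $S$. Then $\phi_f$ is essentially one-to-one if and only if $\sum_sa_s\le M$.
\end{theo}

\begin{rema}\label{r:admissible}
Let $f$ be one-sided with $\sum_s|a_s|\le M$. By Lemma \ref{l:green} below, $f$ is admissible as soon as $f\xi=1$ has a solution $\xi\in\ell^2(\Gamma)$. This holds if $S^{-1}S$ generates a nonamenable group, because $P$ then has norm less than $1$ on $\ell^2(\Gamma)$ by Kesten's theorem. It also holds for $f=r-u_1-\dots-u_r$ over $\Z^r$ when $r\ge4$. In that case the $P^n$ have disjoint supports and $\|P^n\|_2^2=O(n^{-(r-1)/2})$ by the local limit theorem.
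\end{rema}

For linear elements of free group rings the two theorems give the following classification.

\begin{coro}\label{c:free}
Let $\Gamma$ be the free group with basis $S$. Then $f=M-\sum_sa_ss$ is admissible if and only if $\sum_sa_s^2<M^2$. For admissible $f$, the map $\phi_f$ is essentially one-to-one if and only if $\sum_s|a_s|\le M$. In particular, it is essentially one-to-one for $2-a-b$, but not for $2-a-b-c$.
\end{coro}

\begin{proof}
The $P^n$ have disjoint supports and $\|P^n\|_2^2=(\sum_sa_s^2/M^2)^n$, which gives the first assertion. Let $\chi\colon\Gamma\to\{\pm1\}$ be the character with $\chi(s)=\sgn(a_s)$. The equations $\bar d_v-m=\chi(v)(d_v-m)$ define a $\nu$-preserving involution of $Y$. For $\bar f=M-\sum_s|a_s|s$ we have $\phi_{\bar f}(\bar d)_v=\chi(v)\phi_f(d)_v$. We may thus assume that all $a_s$ are positive and apply Theorem \ref{t:sharp}.
\end{proof}

For $f=2-a-b$ the result can be stated without centering. Let $[\,\cdot\,]$ be the homomorphism to $\Z$ with $[a]=[b]=1$. Then the limits
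\[
x_v=\lim_{n\to\infty}\sum_{u:\,[vu]<4n}w_ud_{vu}=\phi_f(d)_v-\frac{[v]}4\pmod1
\]
exist almost surely, and $d\mapsto x$ is an essentially one-to-one map from $\{0,1\}^\Gamma$ to $X_f$ which carries $\nu$ to Haar measure. This version commutes with the shifts by those $\gamma$ for which $[\gamma]\in4\Z$.

The proof in \cite{LS} rests on an exponential bound for long chains of carries. When $\sum_s|a_s|=M$ the carries are critical, and we compare instead the second moments of the field of carries and of its absolute value. The use of two conditionally independent preimages follows the bivariate uniqueness method of Aldous and Bandyopadhyay \cite{AB}. The first step, which excludes cancellation between discrepancies of opposite signs, is familiar from Liggett's coupling of exclusion processes \cite{Li}.

\section{Results on digits and carries}\label{s:carries}

Throughout this section $f$ is admissible. A set $U\subset\Gamma$ is an \textit{upper set} if $U\Sigma\subset U$. We write $\mathcal D_U$ for the $\sigma$-algebra on $Y$ generated by the digits $d_u$ with $u\in U$, and $\mathcal X$ for the $\sigma$-algebra generated by $\phi_f$. All $\sigma$-algebras are taken modulo null sets.

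\begin{prop}\label{p:commute}
\begin{enumerate}
\item The map $\phi_f$ carries $\nu$ to $\mu_f$.
\item For every upper set $U$, the conditional expectations $\E[\,\cdot\mid\mathcal D_U]$ and $\E[\,\cdot\mid\mathcal X]$ commute.
\end{enumerate}
\end{prop}

Part (1) and its proof by Fourier coefficients are essentially due to Hayes \cite{H1,H2}; see also \cite[\S7]{LS}. The same calculation yields (2). As in \cite[\S2]{LPS}, we return from $\ell^2(\Gamma)$ to $\Z\Gamma$ by using that a square-summable integer-valued function has finite support.

\begin{lemm}\label{l:reduce}
For every $h\in\Z\Gamma$ there is an $h'\in h+\Z\Gamma f$ such that $(h'w)_u\in\frac1M\Z\smallsetminus\Z$ for each $\preceq$-minimal element $u$ of $\supp(h')$.
\end{lemm}

\begin{proof}
Let $k_u$ be an integer nearest to $(hw)_u$. Since $hw\in\ell^2(\Gamma)$, we have $k\in\Z\Gamma$. Put $h'=h-kf$. Then $h'w=hw-k$, so $\|h'w\|_\infty\le1/2$. If $u$ is minimal in $\supp(h')$, then \eqref{eq:inverse} gives $(h'w)_u=h'_u/M$. This number is nonzero and has modulus at most $1/2$.
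\end{proof}

\begin{proof}[Proof of Proposition \ref{p:commute}]
The space $L^2(\mathcal X)$ is the closed span of the functions
\[
\chi_h=\exp\Bigl(2\pi i\sum\nolimits_vh_vy_v\Bigr)=\exp\Bigl(2\pi i\sum\nolimits_u(hw)_u(d_u-m)\Bigr),\qquad h\in\Z\Gamma.
\]
By \eqref{eq:recursion}, $\chi_h$ is constant for $h\in\Z\Gamma f$. Hence every $\chi_h$ is a constant multiple of $\chi_{h'}$, with $h'$ as in Lemma \ref{l:reduce}.

Let $U$ be an upper set. If $\supp(h')\subset U$, then $\chi_h$ is $\mathcal D_U$-measurable. Otherwise $\supp(h')$ has a minimal element $u\notin U$. The average of $\chi_h$ over the single digit $d_u$ then contains the factor $\sum_{j=0}^{M-1}\exp(2\pi ij(h'w)_u)=0$, and so $\E[\chi_h\mid\mathcal D_U]=0$. Thus the orthogonal projection $\E[\,\cdot\mid\mathcal D_U]$ leaves $L^2(\mathcal X)$ invariant, which proves (2).

Taking $U=\varnothing$ we find that $\E\chi_h=0$ for $h\notin\Z\Gamma f$. The characters in $\Z\Gamma f$ are constant on $Z_f$. Hence $(\phi_f)_*\nu$ and $\mu_f$ have the same Fourier coefficients.
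\end{proof}

Let $\lambda$ be the relatively independent joining of $\nu$ with itself over $\mathcal X$. This is the shift-invariant probability measure on $Y\times Y$ given by
\[
\int F(d)G(e)\,d\lambda(d,e)=\int F\cdot\E[G\mid\mathcal X]\,d\nu.
\]
Both marginals of $\lambda$ equal $\nu$, and $\phi_f(d)=\phi_f(e)$ for $\lambda$-a.e.\ $(d,e)$. Denote by $\mathcal F_U$ the $\sigma$-algebra generated by the pairs $(d_u,e_u)$ with $u\in U$.

\begin{prop}\label{p:causal}
If $U$ is an upper set and $v\notin U$, then $d_v$ is independent of $\mathcal F_U$ under $\lambda$.
\end{prop}

\begin{proof}
Let $F$ be a function of the digit at $v$, and let $G,G'$ be bounded $\mathcal D_U$-measurable functions. By Proposition \ref{p:commute} (2), $G\cdot\E[G'\mid\mathcal X]$ is $\mathcal D_U$-measurable, and hence $\nu$-independent of $F$. Therefore
\begin{align*}
\int F(d)G(d)G'(e)\,d\lambda&=\int FG\cdot\E[G'\mid\mathcal X]\,d\nu\\
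&=\int F\,d\nu\int G(d)G'(e)\,d\lambda.\qedhere
\end{align*}
\end{proof}

Carries are described by the function
\[
r(\sigma,j)=\lceil(\sigma-j)/M\rceil,\qquad\sigma\in\Z,\quad j\in\{0,\dots,M-1\}.
\]
Its value is the unique integer $c$ for which $j+Mc-\sigma\in\{0,\dots,M-1\}$. If $\sigma=qM+t$ with $0\le t<M$, then $r(\sigma,j)$ equals $q+1$ for $j<t$ and $q$ for $j\ge t$. Consequently
\begin{equation}\label{eq:round}
\frac1M\sum_{j=0}^{M-1}r(\sigma,j)=\frac\sigma M,\qquad |r(\sigma,j)|=\sgn(\sigma)\,r(\sigma,j),\qquad r(0,j)=0.
\end{equation}

For the next two propositions we assume that all $a_s$ are positive and that $[\,\cdot\,]\colon\Gamma\to\R$ is a homomorphism with $[s]\ge1$ for all $s\in S$. Let $k\colon\Gamma\to\{0,1\}$ have finite support, and let $d\in Y$. There is a unique $c\colon\Gamma\to\Z$ which vanishes wherever $[v]$ is sufficiently large and satisfies
\begin{equation}\label{eq:avalanche}
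c_v=r(\tau_v,d_v),\qquad\text{where }\tau_v=k_v+\sum_{s\in S}a_sc_{vs}.
\end{equation}
Indeed, these equations are solved by downward induction on $\lfloor[v]\rfloor$. The induction also shows that $c\ge0$, and that $\tau_v$ depends only on digits $d_u$ with $u\succ v$. We set
\begin{equation}\label{eq:ez}
e_v=d_v+Mc_v-\tau_v\in\{0,\dots,M-1\},\qquad z_v=\sum_uw_uk_{vu}.
\end{equation}

\begin{prop}\label{p:avalanche}
For fixed $k$ the map $d\mapsto e$ preserves $\nu$, and
\begin{equation}\label{eq:difference}
y(e)=y(d)+c-z\qquad\text{a.s.}
\end{equation}
Moreover $\E\tau_v=Mz_v$ for every $v\in\Gamma$.
\end{prop}

\begin{proof}
Let $F\subset\Gamma$ be finite and let $v$ be a minimal element of $F$. The digits $e_u$ with $u\in F\smallsetminus\{v\}$ do not depend on $d_v$, while $e_v\equiv d_v-\tau_v\pmod M$ is uniform given all digits of $d$ other than $d_v$. By induction on $|F|$, the restriction of $e$ to $F$ is uniformly distributed.

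By \eqref{eq:inverse} we have $Mz_v=k_v+\sum_sa_sz_{vs}$. Together with \eqref{eq:recursion} this shows that $t=y(e)-y(d)-c+z$ satisfies $Mt_v=\sum_sa_st_{vs}$ for all $v$. If $[v]$ is large, then $e=d$ on $v\Sigma$ and $c_v=z_v=0$, so that $t_v=0$. Downward induction gives $t=0$. Finally, \eqref{eq:difference} implies $\E c_v=z_v$, and hence $\E\tau_v=Mz_v$.
\end{proof}

A \textit{path} is a sequence $\pi=(v_0,\dots,v_n)$, $n\ge0$, with $v_0=1$ and $v_i=v_{i-1}s_i$ for some $s_i\in S$. Its \textit{weight} is $\wt(\pi)=M^{-n-1}a_{s_1}\cdots a_{s_n}$. Thus $w_u$ is the total weight of the paths which end at $u$.

\begin{prop}\label{p:two}
Let $k,k'\colon\Gamma\to\{0,1\}$ have finite support, and define $c,\tau,z$ and $c',\tau',z'$ by \eqref{eq:avalanche} and \eqref{eq:ez}, using the same $d\in Y$. Then
\begin{equation}\label{eq:two}
\int|c_1-c'_1|\,d\nu\ge\sum_{\pi=(v_0,\dots,v_n)}\wt(\pi)\,k_{v_n}\Bigl(1-M\sum_{i=0}^nz'_{v_i}\Bigr).
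\end{equation}
\end{prop}

\begin{proof}
For a path $\pi=(v_0,\dots,v_n)$ let $A_\pi$ be the event that $\tau'_{v_i}=0$ for all $i\le n$. We claim that $A_\pi$ does not depend on the digit $d_{v_n}$. The number $\tau'_{v_n}$ does not depend on this digit. If it vanishes, then $c'_{v_n}=0$ for every value of $d_{v_n}$, and by uniqueness in \eqref{eq:avalanche} the whole field $c'$ is unaffected by a change of $d_{v_n}$. This proves the claim.

The number $\tau_{v_n}$ does not depend on $d_{v_n}$ either. Write $\pi s$ for the extension of $\pi$ by $v_ns$. Averaging over $d_{v_n}$ by means of \eqref{eq:round}, and using $c\ge0$ and $A_{\pi s}\subset A_\pi$, we obtain
\[
\int_{A_\pi}c_{v_n}\,d\nu=\frac1M\int_{A_\pi}\tau_{v_n}\,d\nu\ge\frac{k_{v_n}}M\nu(A_\pi)+\sum_{s\in S}\frac{a_s}M\int_{A_{\pi s}}c_{v_ns}\,d\nu.
\]
We iterate this inequality, starting from the path $(1)$. Since $c'_1=0$ on $A_{(1)}$, the result is
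\[
\int|c_1-c'_1|\,d\nu\ge\int_{A_{(1)}}c_1\,d\nu\ge\sum_\pi\wt(\pi)\,k_{v_n}\,\nu(A_\pi).
\]
The $\tau'_v$ are nonnegative integers, so $\nu(\tau'_v\ne0)\le\E\tau'_v=Mz'_v$. The union bound now gives \eqref{eq:two}.
\end{proof}

\section{Injectivity of homoclinic maps}\label{s:proofs}

We need the following uniqueness statement for geometric series.

\begin{lemm}\label{l:green}
Suppose that no nonempty product of elements of $S$ equals $1$. Let $Q=\sum_{s\in S}q_ss$, where the $q_s$ are nonzero real numbers with $\sum_s|q_s|\le1$. Then $\sum_{n\ge0}Q^n$ converges absolutely in each coordinate. If $\psi\in\ell^2(\Gamma)$ satisfies $\psi=1+Q\psi$, then $\psi=\sum_{n\ge0}Q^n$.
\end{lemm}

\begin{proof}
The (possibly killed) random walk with step probabilities $|q_s|$ visits each point at most once. Hence $\sum_n|(Q^n)_u|\le1$ for every $u$.

We have $\psi=\sum_{j<n}Q^j+Q^n\psi$, so $Q^n\psi$ converges coordinatewise to $\zeta=\psi-\sum_jQ^j$, and $\zeta=Q\zeta$. As $\|Q^n\psi\|_2\le\|\psi\|_2$, Fatou's lemma gives $\zeta\in\ell^2(\Gamma)$. If $\zeta\ne0$, the set on which $|\zeta|$ attains its maximum is finite and nonempty. Because $|\zeta_u|\le\sum_s|q_s||\zeta_{s^{-1}u}|$, this set is closed under $u\mapsto s^{-1}u$ for every $s\in S$. This is impossible, since $s$ has infinite order.
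\end{proof}

\begin{proof}[Proof of Theorem \ref{t:injective}]
All expectations in this proof refer to $\lambda$. We show that $d=e$ almost surely. The conditional measures of $\nu$ over $\phi_f$ are then point masses, so that $\phi_f$ is essentially one-to-one, and Proposition \ref{p:commute} (1) shows that it is an isomorphism.

Put
\[
c_v=y_v(e)-y_v(d),\qquad\sigma_v=\sum_{s\in S}a_sc_{vs}.
\]
The field $c$ is stationary and square-integrable. It is integer-valued because $\phi_f(d)=\phi_f(e)$. By \eqref{eq:recursion} we have $e_v=d_v+Mc_v-\sigma_v$, that is, $c_v=r(\sigma_v,d_v)$. Define
\[
\xi_v=c_v-\frac{\sigma_v}M=\frac{e_v-d_v}M,\qquad\eta_v=|c_v|-\frac{|\sigma_v|}M.
\]
By \eqref{eq:round}, $\eta_v=\sgn(\sigma_v)\xi_v$, and $\xi_v=0$ whenever $\sigma_v=0$. Hence $\xi_v$ and $\eta_v$ have the same second moment $\kappa$, which is independent of $v$. We have to show that $\kappa=0$.

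The set $U_v=\{u:u\not\preceq v\}$ is an upper set which contains $vS$ but not $v$. Thus $\sigma_v$ is $\mathcal F_{U_v}$-measurable, and $d_v$ is uniform and independent of $\mathcal F_{U_v}$ by Proposition \ref{p:causal}. From \eqref{eq:round} we get
\[
\E[\xi_v\mid\mathcal F_{U_v}]=\E[\eta_v\mid\mathcal F_{U_v}]=0.
\]
If $u\ne v$, then $u\in U_v$ or $v\in U_u$. In the first case $\xi_u$ and $\eta_u$ are $\mathcal F_{U_v}$-measurable, and the second case is symmetric. It follows that each of $(\xi_v)_{v\in\Gamma}$ and $(\eta_v)_{v\in\Gamma}$ is an orthogonal family of centered random variables. By \eqref{eq:y} we have $c_1=M\sum_uw_u\xi_u$ in $L^2(\lambda)$, and therefore
\begin{equation}\label{eq:parseval}
\E c_1^2=\kappa M^2\|w\|_2^2.
\end{equation}

Next we derive a linear equation for $|c|$. Let $q_s=|a_s|/M$ and $Q=\sum_sq_ss$. Since $\E\eta_v=0$ and $c$ is stationary,
\[
\E|c_v|=\frac1M\E|\sigma_v|\le\sum_sq_s\E|c_{vs}|\le\E|c_v|.
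\]
Equality holds throughout, so $|\sigma_v|/M=\sum_sq_s|c_{vs}|$ almost surely. In other words,
\begin{equation}\label{eq:modulus}
|c_v|=\eta_v+\sum_{s\in S}q_s|c_{vs}|.
\end{equation}

Suppose that $\kappa>0$, and put $\psi_u=\kappa^{-1}\E[\,|c_1|\,\eta_u]$. We apply Bessel's inequality to $|c_1|$ and the orthonormal family consisting of the constant $1$ and the variables $\kappa^{-1/2}\eta_u$. This gives
\begin{equation}\label{eq:bessel}
\E c_1^2\ge(\E|c_1|)^2+\kappa\|\psi\|_2^2.
\end{equation}
In particular $\psi\in\ell^2(\Gamma)$. Multiply \eqref{eq:modulus} for $v=1$ by $\eta_u$ and take expectations. As $\E[\,|c_s|\,\eta_u]=\kappa\psi_{s^{-1}u}$ by stationarity, we obtain $\psi=1+Q\psi$. Lemma \ref{l:green} now shows that
\[
\psi_u=\sum_{n\ge0}(Q^n)_u\ge\Bigl|\sum_{n\ge0}(P^n)_u\Bigr|=M|w_u|\qquad\text{for every }u\in\Gamma.
\]
Comparing \eqref{eq:parseval} with \eqref{eq:bessel}, we conclude that $\E|c_1|=0$. This contradicts \eqref{eq:parseval}, since $\kappa>0$ and $w\ne0$. Hence $\kappa=0$ and $d=e$ almost surely.

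If $M$ is odd, then $Z_f=X_f$. If $\sum_sa_s\ne M$, then $Z_f$ contains the constant point with coordinates $-m/(M-\sum_sa_s)$, and subtracting this point maps $Z_f$ equivariantly onto $X_f$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
By Theorem \ref{t:injective} it remains to show that $\phi_f$ is not essentially one-to-one when $\sum_sa_s>M$. We rescale the given homomorphism $[\,\cdot\,]$ so that $1\le[s]\le R$ for all $s\in S$ and some $R\ge1$. There is a $\theta>0$ for which the numbers $p_s=a_s\exp(-\theta[s])/M$ sum to $1$.

Consider the random walk on $\Gamma$ which starts at $1$ and has step distribution $(p_s)$. Its expected number of visits to $u$ is $Mw_u\exp(-\theta[u])$. At each step $[\,\cdot\,]$ increases by at least $1$ and at most $R$. Hence the sum
\[
b(t)=\sum_{u:\,t\le[u]<t+R}Mw_u\exp(-\theta[u])
\]
satisfies $b(t)\le R+1$ for all $t\in\R$, and $b(t)\ge1$ for $t\ge0$.

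For $T>0$ we put
\[
\delta=\frac{1-\exp(-\theta)}{2(R+1)\exp(\theta R)},\qquad\varepsilon=\delta\exp(-\theta T),
\]
and we let $L$ be the finite set $\{u\in\Sigma:T\le[u]<T+R\}$. Choose $d\in Y$ according to $\nu$. Independently of $d$, let $k_u$ and $k'_u$, $u\in L$, be independent $\{0,1\}$-valued variables with mean $\varepsilon$, and set $k=k'=0$ outside $L$. Define $c,e,z$ and $c',e',z'$ by \eqref{eq:avalanche} and \eqref{eq:ez}. Expectations now refer to the triple $(d,k,k')$.

Let $\bar z_v=\E z_v=\E z'_v=\varepsilon\sum_{u:\,vu\in L}w_u$. The bounds on $b$ give
\[
M\bar z_1\ge\delta,\qquad M\bar z_v\le\delta(R+1)\exp\bigl(\theta(R-[v])\bigr)\quad\text{for all }v\in\Gamma.
\]
Every path $(v_0,\dots,v_n)$ has $[v_i]\ge i$, so $M\sum_i\bar z_{v_i}\le1/2$ by the choice of $\delta$. Averaging \eqref{eq:two} over the independent fields $k$ and $k'$, we obtain
\begin{equation}\label{eq:lower}
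\E|c_1-c'_1|\ge\frac{\bar z_1}2\ge\frac\delta{2M}\qquad\text{for every }T>0.
\end{equation}
On the other hand, for every $v\in\Gamma$,
\begin{equation}\label{eq:close}
\E(z_v-z'_v)^2\le2\varepsilon\|w\|_2^2\longrightarrow0\qquad\text{as }T\to\infty.
\end{equation}
By Propositions \ref{p:commute} and \ref{p:avalanche}, the points $x=\phi_f(e)$ and $x'=\phi_f(e')$ both have distribution $\mu_f$, and
\begin{equation}\label{eq:compare}
y(e)-y(e')=(c-c')-(z-z').
\end{equation}
As $c-c'$ is integer-valued, \eqref{eq:close} shows that $x-x'$ tends to $0$ in probability in $\T^\Gamma$ as $T\to\infty$.

Suppose that $\phi_f$ is essentially one-to-one. Then $y_1=\Psi\circ\phi_f$ for some $\Psi\in L^1(\mu_f)$. For every continuous function $\Psi_0$ on the compact space $Z_f$ we have
\[
\E|\Psi(x)-\Psi(x')|\le2\|\Psi-\Psi_0\|_{L^1(\mu_f)}+\E|\Psi_0(x)-\Psi_0(x')|.
\]
The first term can be made arbitrarily small, and the second tends to $0$ as $T\to\infty$. Hence $\E|y_1(e)-y_1(e')|\to0$. By \eqref{eq:close} and \eqref{eq:compare} it follows that $\E|c_1-c'_1|\to0$, contrary to \eqref{eq:lower}.
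\end{proof}

\end{document}
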